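\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\M}{\mathcal M}
\newcommand{\Betti}{\mathrm B}

\begin{document}

\title[Pair correlation of fractional powers]{Pair correlation of fractional
powers over $\F_q[t]$: the case of exponents less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional parts of $\alpha n^\theta$ are conjectured to have Poissonian
pair correlation. For fixed $\alpha$ and $\theta$, the best published range is
$\theta<77/208$. We prove the analogous conjecture over $\F_q[t]$, with a power
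saving, for every $\alpha\neq0$ and every rational $\theta\in(0,1)$ not of the
form $1-1/b$, over any fixed finite field whose characteristic is large in terms
of $\theta$. The asymptotic persists far below the mean spacing, and for $b$th
roots we obtain it in essentially the largest possible range of scales. The proof
degenerates the variety of close pairs to a cone of Pad\'e approximants. The
singular points of this cone satisfy an exact differential equation, which makes
them rare and forces the high-degree cohomology to vanish below the top degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence modulo one has Poissonian pair correlation if, at the scale of the
mean spacing, it has as many close pairs as a random sequence. We establish this
property for fractional powers of polynomials over a finite field. Write
$K_\infty=\F_q((1/t))$, and write $\M_n$ for the set of monic polynomials of
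degree $n$ in $\F_q[t]$.

\begin{theorem}\label{main-intro}
Let $\theta=a/b$ be a fraction in lowest terms with $0<\theta<1$, and let
$q\geq(b+2)^{168b}$ be a power of a prime $p$. Assume that either
\begin{enumerate}
\item[(i)] $\theta\neq1-1/b$ and $p\geq2b^2$, or
\item[(ii)] $\theta<1/2$ and $p\nmid ab(b-a)$.
\end{enumerate}
Then for every $\alpha\in K_\infty^\times$ and every locally constant, compactly
supported function $\Phi:K_\infty\to\mathbb C$,
\[
\frac1{q^n}\sum_{\substack{f,g\in\M_n\\ f\neq g}}
\Phi\bigl(t^n\{\alpha g^\theta-\alpha f^\theta\}\bigr)
=\int_{K_\infty}\Phi(u)\,du+O\bigl(q^{-n/(12b)}\bigr)
\]
as $n\to\infty$ through multiples of $b$. The implied constant depends only on
$q$, $\theta$, $\deg\alpha$ and $\Phi$.
\end{theorem}

The notation is explained in Subsection \ref{ss-notation}. The condition
$b\mid n$ only serves to place $f^\theta$ in $K_\infty$, and Theorem
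\ref{explicit-intro} below does without it. The field $\F_q$ is fixed, and it may
be a prime field.

Theorem \ref{main-intro} addresses the function field form of a conjecture stated
by Radziwi\l\l{} and Shubin \cite[Conjecture 2]{RS}: for $\alpha\neq0$ and
non-integral $\theta>0$ with $\theta\neq1/2$, the sequence $\alpha n^\theta$
modulo one should have Poissonian pair correlation. We compare it with what is
known over the integers, where $q^n$ corresponds to the number of terms.

Much is known after averaging over a parameter. The conjecture holds for almost
all $\alpha$, by Aistleitner, El-Baz and Munsch \cite{AEM} when $\theta>1$ and by
Rudnick and Technau \cite{RT} when $\theta<1$. Following work of Technau and
Yesha \cite{TY}, Shubin \cite{Shubin} proved it for fixed $\alpha>0$ and almost
all $\theta\in(0,3/5)\cup(3,\infty)$.

Individual sequences are harder. Lutsko, Sourmelidis and Technau \cite{LST}
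treated all $\alpha>0$ when $\theta<14/41$. Radziwi\l\l{} and Shubin \cite{RS}
reached $\theta<43/117$, and identified $2/5$ as the limit of their approach.
Wang \cite{Wang} reached $\theta<77/208=0.370\ldots$, by a method that would give
$\theta<1/2$ under conjectural estimates. Theorem \ref{main-intro} has no
averaging and allows exponents arbitrarily close to $1$.

The exponent $1/2$ is special. Elkies and McMullen \cite{EM} showed that the gaps
of $\sqrt n$ modulo one are not Poissonian, while El-Baz, Marklof and Vinogradov
\cite{EMV} showed that the pair correlation is Poissonian once the squares are
removed. In our setting too, the squares make the conclusion of Theorem
\ref{main-intro} false for $\theta=1/2$ and $\alpha=1$.

Over $\F_q[t]$, uniform distribution of sequences of this kind was studied by Car
\cite{Car}. We know of no earlier result on their pair correlation. We stress
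that we do not prove the whole conjecture, even over $\F_q[t]$. Our method does
not reach the mean spacing for the exponents $2/3,3/4,4/5,\dots$ or for
$\theta>1$ (see Remark \ref{limits}), and it needs $q$ to be large. It gives no
result over the integers.

Our proof counts close pairs as points on a variety of dimension about $n$. The
obvious variety, defined by requiring the first $n$ fractional digits of
$\alpha f^\theta$ and $\alpha g^\theta$ to agree, is unsuitable, because the
diagonal $f=g$ is a component of the same dimension as the part we wish to count.
We remove the diagonal by fixing the leading term of $g-f$. For a suitable
grading, the leading parts of the equations then say that $g-f$ is the denominator
of an unusually good rational approximation to $f^{\theta-1}$. They define a cone
which does not depend on $\alpha$. The main step is to bound the singular locus of
this cone.

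Two parts of this argument have clear precedents. The passage from a small
singular locus to a point count is due to Hooley and Katz \cite{Hooley}, and was
brought to the arithmetic of $\F_q[t]$ by Hast and Matei \cite{HM}. Sawin
\cite{Sawin} combined it with Katz's bound on Betti numbers to treat sums over
short intervals for fixed $q$. He bounded his singular locus by showing that a
logarithmic derivative vanishes to higher order than its degree allows
\cite[Lemma 2.3]{Sawin}. We use the same device. The new ingredients are the
degeneration and the factorization identity \eqref{triple}, which makes that
device applicable to pairs.

\subsection{Smaller scales}

Theorem \ref{main-intro} follows from an explicit estimate which is uniform in
the scale and in the dilation. For $f\in\M_n$ put $\langle f\rangle=t^{-n}f$. For
$\beta,\gamma\in K_\infty$ and $m\geq1$, let
\[
R(n,m;\beta,\gamma)=\#\bigl\{(f,g)\in\M_n^2 : f\neq g,\
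\|\beta\langle g\rangle^\theta-\beta\langle f\rangle^\theta-\gamma\|<q^{-m}\bigr\}.
\]
The random model predicts that this is about $q^{2n-m}$.

\begin{theorem}\label{explicit-intro}
Let $\theta=a/b\in(0,1)$ be in lowest terms, and let $q$ be a power of a prime
$p\nmid ab(b-a)$. Let $\beta\in K_\infty$ have degree $N$, with $1\leq N\leq n$.
Set
\begin{equation}\label{s-def}
s=\frac{2(n+N)}3\qquad\text{or, if $p>b^2$,}\qquad s=N+\frac nb+\frac{bn}p,
\end{equation}
either choice being allowed when $p>b^2$. If $m$ is a positive integer with
$n-N\leq m\leq2n-s$, and $|\gamma|<q^{N-n}$, then
\[
\left|\frac{R(n,m;\beta,\gamma)}{q^{2n-m}}-1\right|
\leq q^{-N}+(b+2)^{14n}\,q^{2-(2n-m-s)/2}.
\]
\end{theorem}

\begin{corollary}\label{small-intro}
Let $\theta=a/b\in(0,1)$ be in lowest terms, let $\alpha\in K_\infty^\times$, and
let $\epsilon>0$. Assume that $p\geq\max(b^2,2b/\epsilon)$ and
$q\geq(b+2)^{112/\epsilon}$. As $n\to\infty$ through multiples of $b$, we have
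\[
\#\bigl\{(f,g)\in\M_n^2: f\neq g,\ \|\alpha g^\theta-\alpha f^\theta\|<q^{-m}\bigr\}
\sim q^{2n-m}
\]
uniformly for $n\leq m\leq(2-\theta-1/b-\epsilon)n$. Moreover, for large $n$ and
each such $m$, some pair satisfies $\|\alpha g^\theta-\alpha f^\theta\|=q^{-m}$.
\end{corollary}

For $\theta=1/b$ and $\alpha=1$, the exponent $2-2/b$ in this range is optimal.
Indeed, the $q^{n/b}$ perfect $b$th powers in $\M_n$ all give the fractional part
$0$. They contribute $q^{2n/b}-q^{n/b}$ pairs at every scale, so the asymptotic
fails for $m\geq(2-2/b+\epsilon)n$.

\subsection{Notation for fractional powers}\label{ss-notation}

Put $z=1/t$, so that $K_\infty=\F_q((z))$. For $u\in K_\infty^\times$, let
$\deg u$ be the largest exponent of $t$ in $u$, and let $|u|=q^{\deg u}$. The
fractional part $\{u\}$ is the sum of the terms of $u$ with positive exponent of
$z$, and $\|u\|=|\{u\}|$. Thus $\|u\|<q^{-m}$ means that the coefficients of
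$z,\dots,z^m$ in $u$ vanish. Haar measure is normalized so that $\{|u|<1\}$ has
measure one.

We write $[z^i]y$ for the coefficient of $z^i$ in a series $y$. In Sections
\ref{s-setup}--\ref{s-betti}, degrees and derivatives of polynomials are taken
with respect to $z$. For a series $x$ with constant term $1$ over any
$\F_q$-algebra, set
\[
x^\theta=\sum_{l\geq0}\binom\theta l(x-1)^l .
\]
This makes sense because $\binom\theta l\in\mathbb Z[1/b]$ and $p\nmid b$. It is
the unique series $y$ with constant term $1$ such that $y^b=x^a$, and it obeys the
usual rules for products and derivatives. When $b\mid n$ and $f\in\M_n$, we set
$f^\theta=t^{\theta n}\langle f\rangle^\theta$.

Fix a prime $\ell\neq p$. Cohomology and dimensions are always taken over
$k=\overline{\F}_q$, and we write $\Betti(X)=\sum_i\dim H^i_c(X,\Ql)$. If
$X\subset\A^M$ is given by a specified list of $r$ equations, then $\Sigma(X)$
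denotes the closed set of points of $X$ where the Jacobian matrix of these
equations has rank less than $r$.

\subsection{Plan of paper}

In Section \ref{s-setup} we express $R(n,m;\beta,\gamma)$ as a sum of point counts
on varieties $V_{j,c}$, and show that the leading parts of their equations define
a cone $C_j$. Section \ref{s-singular} bounds the dimension of $\Sigma(C_j)$. This
is the only step that needs the characteristic to be large in case (i). In Section
\ref{s-betti} we rewrite the equations in bounded degree, which shows that the
Betti numbers grow at most exponentially in $n$. Section \ref{s-conclusion}
combines these facts to prove the results stated above. It uses a version of the
Hooley--Katz estimate for weighted gradings, which we prove in Appendix
\ref{s-appendix}.

\section{Geometric setup}\label{s-setup}

Until the end of the proof of Theorem \ref{explicit-intro}, we keep the notation
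and hypotheses of that theorem. Note that $\theta$ and $\theta-1$ are nonzero in
$\F_p$. Write
\[
\beta=t^NB(z),\qquad B(z)=\sum_{h\geq0}B_hz^h,\qquad
\gamma=\sum_{i\geq1}\gamma_iz^i ,
\]
where $B_0\neq0$.

Fix $j$ with $1\leq j\leq N$, and put
\[
D=n-j,\qquad L=N-j,\qquad T=L+m .
\]
We regard $\A^{n+D}$ as the space of pairs of polynomials
\[
x=1+x_1z+\dots+x_nz^n,\qquad d=1+d_1z+\dots+d_Dz^D,
\]
and give $x_i$ and $d_i$ weight $i$. For all $l\geq0$ and $\nu\geq0$, the
coefficient $[z^\nu](x^{\theta-l}d^l)$ is a polynomial in these coordinates which
is homogeneous of weight $\nu$.

\begin{definition}
For $c\in\F_q^\times$, let $V_{j,c}\subset\A^{n+D}$ be defined by the $m$
equations
\begin{equation}\label{V-eq}
[z^{N+i}]\Bigl(B\cdot\bigl((x+cz^jd)^\theta-x^\theta\bigr)\Bigr)-\gamma_i=0,
\qquad1\leq i\leq m.
\end{equation}
Let $C_j\subset\A^{n+D}$ be defined by the $m$ equations
\begin{equation}\label{C-eq}
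[z^{L+i}]\bigl(x^{\theta-1}d\bigr)=0,\qquad1\leq i\leq m.
\end{equation}
\end{definition}

Thus $(x,d)$ lies on $C_j$ if and only if there is a polynomial $P$ with
\begin{equation}\label{pade}
x^{\theta-1}d\equiv P\pmod{z^{T+1}},\qquad\deg P\leq L .
\end{equation}
Such a $P$ is unique and has $P(0)=1$.

\begin{lemma}\label{decomposition}
We have
\[
R(n,m;\beta,\gamma)=\sum_{j=1}^N\sum_{c\in\F_q^\times}|V_{j,c}(\F_q)|.
\]
\end{lemma}

\begin{proof}
Each pair of distinct $f,g\in\M_n$ can be written uniquely as
$\langle f\rangle=x$ and $\langle g\rangle=x+cz^jd$, where $1\leq j\leq n$,
$c\in\F_q^\times$, $d(0)=1$ and $\deg d\leq n-j$. The pair is counted by $R$
exactly when \eqref{V-eq} holds.

It remains to see that no pair with $j>N$ is counted. The series
$\langle g\rangle^\theta-\langle f\rangle^\theta$ begins with $\theta cz^j$. So if
$N<j\leq n$, then $u=\beta\langle g\rangle^\theta-\beta\langle f\rangle^\theta$
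satisfies $q^{N-n}\leq|u|<1$. Since $|\gamma|<q^{N-n}$, we get
$\|u-\gamma\|=|u|\geq q^{N-n}\geq q^{-m}$.
\end{proof}

\begin{lemma}\label{leading}
The left side of the $i$th equation \eqref{V-eq} equals
$\theta cB_0\,[z^{L+i}](x^{\theta-1}d)$ plus terms of weight less than $L+i$.
\end{lemma}

\begin{proof}
By the binomial theorem, the left side is
\[
-\gamma_i+\sum_{h\geq0}\sum_{l\geq1}B_h\binom\theta lc^l\,
[z^{N+i-h-jl}]\bigl(x^{\theta-l}d^l\bigr).
\]
The term indexed by $(h,l)$ has weight $N+i-h-jl$. This equals $L+i$ for
$(h,l)=(0,1)$ and is smaller otherwise. The constant $\gamma_i$ has weight
$0<L+i$.
\end{proof}

Since $\theta cB_0\neq0$, the leading parts of the equations of $V_{j,c}$ are
nonzero multiples of the equations of $C_j$.

\section{Bounding the singular locus}\label{s-singular}

In this section we show that $\Sigma(C_j)$ has dimension at most $s$. A linear
relation among the rows of the Jacobian matrix gives two more approximations like
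\eqref{pade}, one from the derivatives in $d$ and one from the derivatives in $x$.
In Lemma \ref{exact} we show that the three approximations together imply an exact
identity. In Lemma \ref{dimension} we use that identity to show that $x$ and $d$
have few distinct roots.

\begin{lemma}\label{exact}
Let $(x,d)$ be a $k$-point of $\Sigma(C_j)$, and let $P$ be as in \eqref{pade}.
Then
\begin{equation}\label{ode}
(\theta-1)\frac{x'}x+\frac{d'}d-\frac{P'}P=0 .
\end{equation}
\end{lemma}

\begin{proof}
A nontrivial linear combination of the equations \eqref{C-eq} has the form
$[z^T](\lambda x^{\theta-1}d)$, where $\lambda\in k[z]$ is nonzero and
$\deg\lambda\leq m-1$. By assumption, we can choose $\lambda$ so that all partial
derivatives of this combination vanish at $(x,d)$. As $\theta-1\neq0$ in $k$, this
says that
\[
[z^{T-i}]\bigl(\lambda x^{\theta-1}\bigr)=0\quad(1\leq i\leq D),\qquad
[z^{T-i}]\bigl(\lambda x^{\theta-2}d\bigr)=0\quad(1\leq i\leq n).
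\]
Hence there are polynomials $Q$ and $S$ such that
\begin{align*}
\lambda x^{\theta-1}&\equiv Q\pmod{z^T},&\deg Q&\leq T-D-1,\\
\lambda x^{\theta-2}d&\equiv S\pmod{z^T},&\deg S&\leq T-n-1.
\end{align*}
(A polynomial whose degree bound is negative is zero.) Each of $\lambda P$, $dQ$
and $xS$ is congruent to $\lambda x^{\theta-1}d$ modulo $z^T$, and each has degree
at most $T-1$. Therefore
\begin{equation}\label{triple}
\lambda P=dQ=xS .
\end{equation}

Let $\omega$ be the left side of \eqref{ode}. It is the logarithmic derivative of
$x^{\theta-1}d/P$, which is $1$ modulo $z^{T+1}$. So $\omega$ is divisible by
$z^T$ in $k[[z]]$. On the other hand, \eqref{triple} gives
\[
\lambda P\omega=(\theta-1)x'S+d'Q-\lambda P',
\]
which is a polynomial of degree at most $T-2$. Being divisible by $z^T$, it is
zero. Since $\lambda P\neq0$, we conclude that $\omega=0$.
\end{proof}

\begin{lemma}\label{dimension}
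For either choice of $s$ in \eqref{s-def}, we have $\dim\Sigma(C_j)\leq s$.
\end{lemma}

\begin{proof}
Polynomials with constant term $1$ are determined by their roots and
multiplicities, and only finitely many patterns of multiplicities can occur. So
the pairs $(x,d)$ for which $xd$ has at most $s$ distinct roots form a set of
dimension at most $s$. It suffices to show that every point of $\Sigma(C_j)$ has
this property.

Let $(x,d)$ be such a point, and let $\rho\in k$ be a root of $xd$. Write
$e,\mu,\nu$ for the multiplicities of $\rho$ in $x,d,P$ respectively, so that
$e+\mu\geq1$. Taking the residue of \eqref{ode} at $\rho$, we find that if $\nu=0$
then
\begin{equation}\label{residue}
(b-a)e\equiv b\mu\pmod p .
\end{equation}

We begin with the first choice of $s$. The prime $p$ is odd, because $ab(b-a)$ is
even. So \eqref{residue} fails for each of
\[
(e,\mu)=(1,0),\ (2,0),\ (0,1),\ (0,2),\ (1,1),
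\]
where the last case uses $p\nmid a$. It follows that $e+\mu+2\nu\geq3$ at every
root of $xd$. Summing over the roots, we see that their number is at most
$(n+D+2L)/3\leq2(n+N)/3$.

Now assume $p>b^2$. At most $L$ roots have $\nu\geq1$. We claim that each
remaining root has $e\geq b$ or $\mu\geq p/b$. If not, both sides of
\eqref{residue} lie in $[0,p)$, so they are equal as integers. As $b-a$ is prime
to $b$, we get $b\mid e$. This forces $e=0$ and then $\mu=0$, which is a
contradiction. At most $n/b$ roots have $e\geq b$, and at most $bD/p$ have
$\mu\geq p/b$. The number of distinct roots is therefore at most
\[
L+\frac nb+\frac{bD}p\leq N+\frac nb+\frac{bn}p. \qedhere
\]
\end{proof}

\begin{remark}\label{limits}
The exponents omitted from Theorem \ref{main-intro} are those for which $C_j$
contains a large degenerate family. Suppose that $b\mid n$, $N=\theta n$ and
$m=n$, so that the expected dimension of $C_j$ is $n-j$. For any $u$ and $v$ with
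constant term $1$, $\deg u\leq n/b$ and $\deg v\leq L$, the pair
$(x,d)=(u^b,u^{b-a}v)$ lies on $C_j$ and satisfies \eqref{ode}. These pairs form a
family of dimension $(\theta+1/b)n-j$, which equals the expected dimension when
$\theta=1-1/b$. If one defines $C_j$ in the same way for $\theta>1$, it contains
the whole subspace $x=1$, which again has dimension $n-j$.
\end{remark}

\section{Bounding the Betti numbers}\label{s-betti}

The equations \eqref{V-eq} and \eqref{C-eq} have degrees that grow with $n$. We
lower their degrees by adding variables, and then apply the following theorem of
Katz \cite[Theorem 12]{Katz}: if $X\subset\A^M$ is defined over a finite field by
$r$ equations of degree at most $\delta$, then
\begin{equation}\label{katz}
\Betti(X)\leq3(\delta+2)^{M+r}.
\end{equation}

\begin{lemma}\label{betti}
Both $\Betti(V_{j,c})$ and $\Betti(C_j)$ are at most $3(b+2)^{12n}$.
\end{lemma}

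\begin{proof}
Both choices of $s$ satisfy $s\geq N$, so $N+m\leq2n$.

For $V_{j,c}$, introduce polynomials $y$ and $\tilde y$ with constant term $1$ and
degree at most $N+m$, subject to
\[
y^b\equiv x^a,\qquad\tilde y^{\,b}\equiv(x+cz^jd)^a\pmod{z^{N+m+1}}.
\]
As $p\nmid b$, these equations determine the coefficients of $y$ and $\tilde y$
successively, as polynomials in the coordinates of $(x,d)$. The solutions are the
truncations of $x^\theta$ and $(x+cz^jd)^\theta$. In terms of $y$ and $\tilde y$,
the equations \eqref{V-eq} have degree one. So $V_{j,c}$ is isomorphic to a
variety in $n+D+2(N+m)\leq6n$ variables, defined by $2(N+m)+m\leq6n$ equations of
degree at most $b$.

For $C_j$, introduce polynomials $y$ and $P$ with constant term $1$, of degrees at
most $T$ and $L$ respectively, subject to
\[
y^b\equiv x^a,\qquad xP\equiv yd\pmod{z^{T+1}}.
\]
By \eqref{pade}, these equations define a variety isomorphic to $C_j$. There are
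$n+D+T+L\leq5n$ variables and $2T\leq4n$ equations of degree at most $b$. In both
cases \eqref{katz} gives the stated bound.
\end{proof}

\section{Counting pairs and conclusion}\label{s-conclusion}

We first sum the point counts over $j$ and $c$ to obtain the explicit estimate.
The other two results follow by choosing its parameters.

\begin{proof}[Proof of Theorem \ref{explicit-intro}]
Put $e_j=n+D-m=2n-j-m$. By Lemma \ref{leading}, we may apply Lemma
\ref{deformation} to $V_{j,c}$ and the cone $C_j$. Since $e_j+1\leq2n-m$ and
$s\leq2n-m$, we have
\[
\max\Bigl(\frac{e_j+s+1}2,\ s+1\Bigr)\leq\frac{2n-m+s}2+1 .
\]
Using Lemmas \ref{dimension} and \ref{betti}, we obtain
\[
(q-1)\,\bigl||V_{j,c}(\F_q)|-q^{e_j}\bigr|
\leq14(b+2)^{12n}\,q^{(2n-m+s)/2+2}.
\]
Now sum over $c$ and $j$, as in Lemma \ref{decomposition}. The main terms add up
to
\[
\sum_{j=1}^N(q-1)q^{2n-j-m}=q^{2n-m}\bigl(1-q^{-N}\bigr).
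\]
Because $14N\leq14n\leq(b+2)^{2n}$, the errors add up to at most
\[
(b+2)^{14n}q^{(2n-m+s)/2+2}.
\]
Dividing by $q^{2n-m}$ gives the theorem.
\end{proof}

In the remaining proofs, $n$ is a large multiple of $b$ and
$\beta=\alpha t^{\theta n}$. Then $\beta\langle f\rangle^\theta=\alpha f^\theta$,
and $N=\theta n+\deg\alpha$ lies between $1$ and $n$.

\begin{proof}[Proof of Theorem \ref{main-intro}]
The function $\Phi$ is a finite linear combination of indicator functions of
balls. So we may assume that it is the indicator function of
$\{u:|u-\gamma_0|<q^{-r}\}$, for some $\gamma_0\in K_\infty$ and $r\in\mathbb Z$.
Its integral is $q^{-r}$. Put $m=n+r$ and $\gamma=t^{-n}\gamma_0$. For large $n$
we have $|\gamma|<q^{N-n}$ and $m\geq n-N$, and the left side of the theorem is
$q^{-n}R(n,m;\beta,\gamma)$.

In case (i) we have $\theta\leq1-2/b$ and $b/p\leq1/(2b)$. The second choice in
\eqref{s-def} then gives
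\[
s\leq\Bigl(1-\frac1{2b}\Bigr)n+O(1).
\]
In case (ii) we have $b-2a\geq1$, and the first choice gives
\[
s=\Bigl(1-\frac{b-2a}{3b}\Bigr)n+O(1)\leq\Bigl(1-\frac1{3b}\Bigr)n+O(1).
\]
In both cases $2n-m-s\geq n/(3b)-O(1)$, so Theorem \ref{explicit-intro} applies
for large $n$. It shows that
\[
q^{-n}R(n,m;\beta,\gamma)
=q^{-r}+O\bigl(q^{-\theta n}+(b+2)^{14n}q^{-n/(6b)}\bigr).
\]
Our lower bound on $q$ says that $(b+2)^{14}\leq q^{1/(12b)}$, and
$\theta\geq1/b$. So the error term is $O(q^{-n/(12b)})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small-intro}]
Take the second choice of $s$. Since $bn/p\leq\epsilon n/2$, we have
$2n-m-s\geq\epsilon n/2-\deg\alpha$. Also $(b+2)^{14}\leq q^{\epsilon/8}$. Theorem
\ref{explicit-intro} therefore gives
\[
R(n,m;\beta,\gamma)
=q^{2n-m}\bigl(1+O(q^{-\theta n}+q^{-\epsilon n/8})\bigr)
\]
for $|\gamma|<q^{N-n}$. The first claim is the case $\gamma=0$. The second follows
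from the case $\gamma=t^{-m}$, because $\|u-t^{-m}\|<q^{-m}$ implies
$\|u\|=q^{-m}$.
\end{proof}

\appendix

\section{Point counts for weighted complete intersections}\label{s-appendix}

The two lemmas below are variants of the estimate of Hooley and Katz
\cite{Hooley}; see also \cite[Lemma 2.4]{Sawin}. Those references use the standard
grading and work in projective space. We need arbitrary positive weights, some of
them divisible by $p$, so we give proofs that stay in affine space.

Throughout, the coordinates of $\A^M$ have positive integer weights, and all
polynomials are defined over $\F_q$. We use the Grothendieck--Lefschetz trace
formula, together with Deligne's theorem that the eigenvalues of Frobenius on
$H^i_c(X,\Ql)$ have absolute value at most $q^{i/2}$
\cite[Corollaire 3.3.4]{Deligne}.

\begin{lemma}\label{cone}
Let $X\subset\A^M$ be defined by $r$ homogeneous equations of positive weight, and
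put $e=M-r$. If $s\geq0$ and $\dim\Sigma(X)\leq s$, then
\[
\bigl||X(\F_q)|-q^e\bigr|\leq(\Betti(X)+1)\,q^{\max((e+s+1)/2,\ s+1)}.
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is an integer. Write $\Sigma=\Sigma(X)$. The open set
$U=X\setminus\Sigma$ is empty or smooth of pure dimension $e$, so
$\dim X\leq\max(e,s)$. If $e\leq s+1$, then $|X(\F_q)|\leq\Betti(X)q^{s+1}$ and
$q^e\leq q^{s+1}$, which suffices.

Suppose that $e\geq s+2$. The scheme $X$ contains the origin, and each of its
components has dimension at least $e$. So $X$ is a complete intersection of pure
dimension $e$, and $\Ql[e]$ is perverse on $X$ \cite[Lemma III.6.5]{KW}. Let
$\iota:\Sigma\to X$ be the inclusion. Then $\iota^!\Ql[e]$ lies in nonnegative
perverse degrees on a scheme of dimension at most $s$, and hence in ordinary
degrees at least $-s$. Thus $H^i_\Sigma(X,\Ql)=0$ for $i<e-s$, and
\[
H^i(X,\Ql)\cong H^i(U,\Ql)\qquad\text{for }i\leq e-s-2 .
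\]

The weighted scaling action extends to a morphism $\A^1\times X\to X$, which is
the identity at $1$ and constant at $0$. By homotopy invariance, $X$ has the
cohomology of a point. Poincar\'e duality on $U$ now gives
\[
H^{2e}_c(U,\Ql)=\Ql(-e),\qquad H^i_c(U,\Ql)=0\quad\text{for }e+s+2\leq i<2e .
\]
The same holds for $X$, because $H^i_c(U,\Ql)\cong H^i_c(X,\Ql)$ for $i\geq2s+2$.
In the trace formula, degree $2e$ contributes $q^e$, and the other degrees
contribute at most $\Betti(X)q^{(e+s+1)/2}$ in absolute value.
\end{proof}

\begin{lemma}\label{deformation}
For $1\leq i\leq r$, let $E_i^0$ be homogeneous of weight $w_i\geq1$, and let
$E_i$ be the sum of $E_i^0$ and terms of weight less than $w_i$. Let $V$ and $C$
be the subschemes of $\A^M$ defined by the $E_i$ and by the $E_i^0$ respectively,
and put $e=M-r$. If $s\geq0$ and $\dim\Sigma(C)\leq s$, then
\[
(q-1)\,\bigl||V(\F_q)|-q^e\bigr|
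\leq\bigl(2\Betti(V)+2\Betti(C)+2\bigr)\,q^{1+\max((e+s+1)/2,\ s+1)}.
\]
\end{lemma}

\begin{proof}
Adjoin a variable $\tau$ of weight $1$. Multiply the terms of each $E_i$ by powers
of $\tau$ to make it homogeneous of weight $w_i$, and let $X\subset\A^{M+1}$ be
defined by the resulting equations. The locus $\tau=0$ in $X$ is $C$, and weighted
scaling identifies its complement with $V\times\mathbb G_m$. By excision and the
K\"unneth formula,
\[
|X(\F_q)|=|C(\F_q)|+(q-1)|V(\F_q)|,\qquad
\Betti(X)\leq\Betti(C)+2\Betti(V).
\]

Each irreducible component of $\Sigma(X)$ is closed and stable under scaling, so
it contains the origin. It therefore meets the hyperplane $\tau=0$ in codimension
at most one. On that hyperplane, the Jacobian matrix of $X$ consists of the
Jacobian matrix of $C$ and one more column. So
$\Sigma(X)\cap\{\tau=0\}\subset\Sigma(C)$, and $\dim\Sigma(X)\leq s+1$.

Now apply Lemma \ref{cone} to $X$ with parameters $(e+1,s+1)$ and to $C$ with
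parameters $(e,s)$, and subtract.
\end{proof}

\end{document}
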